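\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Strichartz estimates for large magnetic potentials]
{A short proof of the Strichartz and smoothing estimates for large
magnetic potentials in~$\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Erdo\u{g}an, Goldberg and Schlag
on global Strichartz and smoothing estimates for
\[
H=-\Delta+i(A\cdot\nabla+\nabla\cdot A)+V
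\]
in $\R^3$, with large $A$ and $V$ and no eigenvalue or resonance at zero.
It rests on one commutator computation and one weak compactness argument.
Neither a limiting absorption principle for $H$ nor the absence of
imbedded eigenvalues is needed.
\end{abstract}

\maketitle

\section{Introduction}

Consider the magnetic Schr\"odinger operator
\begin{equation}\label{eq:H}
H=-\Delta+i(A\cdot\nabla+\nabla\cdot A)+V=H_0+L,\qquad H_0=-\Delta,
\end{equation}
on $L^2(\R^3)$. When $A=0$, global Strichartz estimates for large $V$ go
back to \cite{JSS} and \cite{RS}. Small magnetic potentials were treated
in \cite{Stef} and \cite{GST}, and the smallness was removed by
Erdo\u{g}an, Goldberg and Schlag \cite{EGS}. The purpose of this note is
to give a short proof of their theorem, in the following slightly
stronger form.

\begin{theorem}\label{thm:main}
Suppose that $A$ and $V$ are real, that $A$ is Lipschitz, and that
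\begin{equation}\label{eq:ass}
|A(x)|+|DA(x)|+|V(x)|\les\la x\ra^{-7}.
\end{equation}
If $H$ has no eigenvalue or resonance at zero, then
\begin{equation}\label{eq:strich}
\|e^{itH}P_cf\|_{L^q_tL^p_x}\les\|f\|_2
\qquad\text{for }\ \frac2q+\frac3p=\frac32,\quad 2\le p<6,
\end{equation}
and
\begin{equation}\label{eq:smooth}
\int_\R\big\|\la x\ra^{-\sigma}\la\nabla\ra^{\frac12}e^{itH}P_cf
\big\|_2^2\,dt\les\|f\|_2^2\qquad\text{for }\ \sigma\ge2.
\end{equation}
\end{theorem}

Here $P_c$ projects onto the continuous spectral subspace of $H$, which
is the orthogonal complement of all eigenfunctions. We write $L^{2,s}$
for the space with norm $\|\la x\ra^su\|_2$. As in \cite{EGS}, the
hypothesis at zero means that $H\psi=0$ has no nonzero distributional
solution in $\bigcap_{\tau>1/2}L^{2,-\tau}$. Theorem~1 of \cite{EGS}
requires $\la x\ra|A|+|DA|+|V|\les\la x\ra^{-8-\eps}$, further conditions
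on $\widehat A$ and $\nabla V$, and $\sigma>4$. It is therefore contained
in Theorem~\ref{thm:main}.

The existing proofs that we know of all bound the resolvent of $H$
between weighted spaces up to the real axis. At large energies this is
done in \cite{EGS} and \cite{EGS2} by splitting the free resolvent into
conical pieces, and \cite{G} builds on that bound. Marzuola, Metcalfe and
Tataru \cite{MMT} and D'Ancona \cite{D} use positive commutators instead;
see also \cite{Rob} for smooth potentials. At intermediate energies each
of these proofs has to know that there are no imbedded eigenvalues. This
comes from the Carleman estimates of Koch and Tataru \cite{KochT}, or
from the exponential weights in the appendix of \cite{EGS}. One can also
treat intermediate and large energies together by a global Carleman
estimate, as in \cite{LSV}, which follows \cite{V}. Several of these
papers allow much slower decay than \eqref{eq:ass}, and \cite{MMT,D}
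reach $p=6$. We make no attempt to recover those refinements.

We replace the resolvent bounds by the following inequality, in which the
energy is real and the right-hand side carries no weight. Throughout,
\[
w(x):=\la x\ra^{-2}.
\]

\begin{theorem}\label{thm:key}
Under the hypotheses of Theorem~\ref{thm:main},
\begin{equation}\label{eq:key}
\|w\nabla u\|_2^2+(1+E)\|wu\|_2^2\les\|u\|_{H^1}\,\|(H-E)u\|_2
\end{equation}
uniformly in $E\ge0$ and $u\in H^2\cap\Ran P_c$.
\end{theorem}

A commutator gives \eqref{eq:key} up to an error $\|wu\|_2^2$. If the
error could not be removed, a sequence $u_n\in\Ran P_c$ would converge
boundedly to a nonzero solution $\psi$ of $H\psi=E\psi$. The hypothesis
at zero excludes $E=0$. If $E>0$, then $\psi$ is both incoming and
outgoing, and this makes it an integrable eigenfunction. The main
simplification is that we need not show that such eigenfunctions do not
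exist. Each $u_n$ is orthogonal to $\psi$, so $\psi$ is orthogonal to
itself. As a result no Carleman estimate or unique continuation theorem
enters, and there is no operator to invert by Fredholm theory.

The individual tools are not new. Lemma~\ref{lem:kato} is an instance of
Kato's criterion for smoothness \cite{Kato}, \cite[Theorem~XIII.25]{RS4},
and the passage from smoothing to Strichartz estimates is that of
Rodnianski and Schlag \cite{RS}. Lemma~\ref{lem:div} is a crude form of
Agmon's division lemma \cite{Agmon}. Lemma~\ref{lem:comm} is a Morawetz
estimate \cite{Mor} of the kind used in \cite{MMT,D}, and arguments by
contradiction appear in \cite{MMT,G}. In Mourre theory it is known that
an imbedded eigenvalue with well localized eigenfunctions does no harm
once it is projected out \cite{CGH,GJ}. We prove all the lemmas in the
form needed here. Beyond standard functional analysis, we quote only the
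free Strichartz estimates and the Christ--Kiselev lemma.

\begin{remark}
By \cite{KochT}, $H$ has in fact no positive eigenvalues, so that
$P_c=\chi_{[0,\infty)}(H)$. This identification is not used below.
\end{remark}

\section{The basic setup}\label{sec:setup}

We write $\|\cdot\|$ for the $L^2$ norm and $(u,v)=\int u\bar v$. The
operator $L=2iA\cdot\nabla+i\dv A+V$ is symmetric and compact relative to
$H_0$. Hence $H$ is self-adjoint on $H^2$, its graph norm is equivalent
to the $H^2$ norm, and $C_c^\infty$ is a core. By Weyl's theorem the
negative spectrum is discrete, so $P_c=\chi_{[0,\infty)}(H)P_c$. Since
$|(Lu,u)|\les\|u\|\,\|u\|_{H^1}$, we also have
\begin{equation}\label{eq:form}
\|u\|_{H^1}^2\le2(Hu,u)+C\|u\|^2 .
\end{equation}

In this section we deduce Theorem~\ref{thm:main} from
Theorem~\ref{thm:key}. By density and Fatou's lemma it suffices to
consider $f\in H^2\cap\Ran P_c$. Put $Z:=\la\nabla\ra^{\frac12}w$.

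\begin{lemma}\label{lem:kato}
For $f\in H^2\cap\Ran P_c$ one has
$\int_\R\|Ze^{itH}f\|^2\,dt\les\|f\|^2$.
\end{lemma}

\begin{proof}
Fix $0<\eps\le1$. For $j\ge0$ let $f_j=\chi_{[j\eps,(j+1)\eps)}(H)f$ and
$\mu_j=(1+j\eps)^{1/2}$. Then $\|(H-j\eps)f_j\|\le\eps\|f_j\|$, and
$\|f_j\|_{H^1}\les\mu_j\|f_j\|$ by \eqref{eq:form}. As $|\nabla w|\les w$,
Theorem~\ref{thm:key} gives
\[
\|wf_j\|_{H^1}^2+\mu_j^2\|wf_j\|^2\les\mu_j\eps\|f_j\|^2 .
\]
Therefore $\|Zf_j\|^2\le\|wf_j\|\,\|wf_j\|_{H^1}\les\eps\|f_j\|^2$.
Applying Parseval's identity to $u_\eps(t)=\sum_je^{ij\eps t}f_j$, we
obtain
\[
\int_{-\pi/\eps}^{\pi/\eps}\|Zu_\eps(t)\|^2\,dt
=\frac{2\pi}{\eps}\sum_j\|Zf_j\|^2\les\|f\|^2 .
\]
By the spectral theorem, $u_\eps(t)\to e^{itH}f$ in $H^2$ for each $t$ as
$\eps\to0$. Now use Fatou's lemma.
\end{proof}

The lemma applies in particular to $H_0$, with $P_c=I$, because a
harmonic function in $L^{2,-1}$ vanishes. Its dual form then reads
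\begin{equation}\label{eq:dual}
\Big\|\int e^{-isH_0}Z^*h(s)\,ds\Big\|\les\|h\|_{L^2_sL^2_x},
\qquad Z^*=w\la\nabla\ra^{\frac12}.
\end{equation}

\begin{proof}[Proof of \eqref{eq:smooth}]
The Leibniz rule in the Fourier variable shows that
\[
\la\nabla\ra^{\frac12}(1+|x|^2)=\sum_{|\alpha|\le2}x^\alpha\,
b_\alpha(-i\nabla),\qquad |b_\alpha(\xi)|\les\la\xi\ra^{\frac12}.
\]
Apply this to $wu$ and note that $|x^\alpha|w\le1$. The result is
$\|w\la\nabla\ra^{\frac12}u\|\les\|Zu\|$, so \eqref{eq:smooth} follows
from Lemma~\ref{lem:kato}.
\end{proof}

The two quoted results are as follows. First, \eqref{eq:strich} holds for
$H_0$; see \cite{KT}. Second, let $K(t,s)$ be a continuous function on
$[0,T]^2$ with values in the bounded operators between two Banach spaces,
and let $q>2$. If $h\mapsto\int_0^TK(t,s)h(s)\,ds$ maps $L^2_s$ to
$L^q_t$ with norm $N$, then $h\mapsto\int_0^tK(t,s)h(s)\,ds$ does so with
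norm at most $C_qN$; see \cite{CK} and \cite[Lemma~2.4]{Tao}.

\begin{proof}[Proof of \eqref{eq:strich}]
The case $p=2$ is trivial, so let $2<q<\infty$. The operator
$M=w^{-1}Lw^{-1}$ has the same form as $L$, with $w^{-2}A$ and $w^{-2}V$
in place of $A$ and $V$. By \eqref{eq:ass} it maps $H^1$ to $L^2$. Being
symmetric, it maps $L^2$ to $H^{-1}$, and by interpolation it maps
$H^{\frac12}$ to $H^{-\frac12}$. Thus $L=Z^*BZ$, where
$B=\la\nabla\ra^{-\frac12}M\la\nabla\ra^{-\frac12}$ is bounded on $L^2$.
Duhamel's formula becomes
\begin{equation}\label{eq:duh}
e^{itH}f=e^{itH_0}f+i\int_0^te^{i(t-s)H_0}Z^*h(s)\,ds,
\qquad h(s)=BZe^{isH}f,
\end{equation}
and $\|h\|_{L^2_sL^2_x}\les\|f\|$ by Lemma~\ref{lem:kato}.

For $\delta>0$ the kernel $K(t,s)=e^{-\delta H_0}e^{i(t-s)H_0}Z^*$ is
continuous with values in the bounded operators from $L^2$ to $L^p$. By
\eqref{eq:dual} and the free Strichartz estimate, it satisfies the
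hypothesis of the Christ--Kiselev lemma with $N$ independent of $\delta$
and $T$. Letting $\delta\to0$ and $T\to\infty$, we bound the integral in
\eqref{eq:duh} by $C\|f\|$ in $L^q_t([0,\infty);L^p_x)$. Negative times
are handled in the same way, and the term $e^{itH_0}f$ is covered by the
free estimate.
\end{proof}

The next two sections prove Theorem~\ref{thm:key}.

\section{Small and intermediate energies}\label{sec:small}

For $\Im k\ge0$ let $G_k(x)=e^{ik|x|}/(4\pi|x|)$. If $\Im k>0$, then
convolution with $G_k$ is $(H_0-k^2)^{-1}$. The Cauchy--Schwarz
inequality gives
\begin{align}
\|G_k*h\|_\infty&\le(8\pi\Im k)^{-\frac12}\|h\|,&&\Im k>0,
\label{eq:G1}\\
|G_k*g(x)|&\les\la x\ra^{-1}\|g\|_{L^{2,5}},&&\text{uniformly in }
\Im k\ge0.\label{eq:G2}
\end{align}
For the second bound we used
$\int|x-y|^{-2}\la y\ra^{-10}\,dy\les\la x\ra^{-2}$. For fixed $x$, the
function $G_k(x-\cdot)\in L^{2,-5}$ depends continuously on $k$, by
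dominated convergence. Hence
\begin{equation}\label{eq:G3}
k_n\to k,\quad g_n\rightharpoonup g\ \text{ in }L^{2,5}
\quad\Longrightarrow\quad G_{k_n}*g_n\to G_k*g\ \text{ pointwise}.
\end{equation}

We first show that a wave which is both incoming and outgoing decays.

\begin{lemma}\label{lem:div}
Let $\lambda>0$ and $g\in L^{2,5}$. If $G_\lambda*g=G_{-\lambda}*g$, then
this function belongs to $L^1\cap L^2$.
\end{lemma}

\begin{proof}
The Fourier transform $\widehat g(\xi)=\int e^{-ix\cdot\xi}g(x)\,dx$ lies
in $H^5\subset C^3$. Since
\[
G_\lambda(x)-G_{-\lambda}(x)=\frac{i\sin\lambda|x|}{2\pi|x|}
=\frac{i\lambda}{8\pi^2}\int_{S^2}e^{i\lambda\omega\cdot x}\,d\omega,
\]
the hypothesis says that
$\int_{S^2}e^{i\lambda\omega\cdot x}\widehat g(\lambda\omega)\,d\omega=0$
for all $x$. So $\widehat g$ vanishes on the sphere $|\xi|=\lambda$. The
quotient $Q(\xi)=\widehat g(\xi)/(|\xi|^2-\lambda^2)$ is then $C^2$ near
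this sphere, because
\[
Q(r\omega)=\frac1{r+\lambda}\int_0^1\omega\cdot\nabla\widehat g
\big((\lambda+s(r-\lambda))\omega\big)\,ds .
\]
Away from the sphere, $(|\xi|^2-\lambda^2)^{-1}$ and its derivatives are
bounded. Thus $Q\in H^2$.

Let $k=\sqrt{\lambda^2+i\delta}$ lie in the first quadrant. The Fourier
transform of $G_k*g$ is $\widehat g/(|\xi|^2-\lambda^2-i\delta)$. It is
dominated by $|Q|$, so it tends to $Q$ in $L^2$ as $\delta\to0$. By
\eqref{eq:G3}, $G_\lambda*g$ has Fourier transform $Q$. It therefore lies
in $L^{2,2}\subset L^1\cap L^2$.
\end{proof}

\begin{prop}\label{prop:compact}
There are no sequences $u_n\in H^2\cap\Ran P_c$ and $E_n\ge0$ such that
\[
\|wu_n\|=1,\qquad \sup_n\big(\|w\nabla u_n\|^2+E_n\big)<\infty,\qquad
\|u_n\|\,\|(H-E_n)u_n\|\to0 .
\]
\end{prop}

\begin{proof}
Suppose there are. Put $F_n=(H-E_n)u_n$ and $g_n=Lu_n$. By
\eqref{eq:ass}, $g_n$ is bounded in $L^{2,5}$. After passing to a
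subsequence, $\sqrt{E_n}\to\lambda\ge0$ and $g_n\rightharpoonup g$ in
$L^{2,5}$. Since $u_n$ is not an eigenfunction, $F_n\ne0$. Since
$\|u_n\|\ge1$,
\[
0<\eps_n:=\frac{\|F_n\|}{\|u_n\|}\le\|F_n\|\le\|u_n\|\,\|F_n\|\to0 .
\]

Choose either sign and set $k_n=\pm\sqrt{E_n}+i\eps_n$. Then
$|k_n^2-E_n|\les\eps_n$, so $h_n:=(H-k_n^2)u_n$ satisfies
$\|h_n\|\les\|F_n\|$. From $(H_0-k_n^2)u_n=h_n-g_n$ we get
\[
u_n=G_{k_n}*h_n-G_{k_n}*g_n .
\]
The first term tends to zero uniformly, since by \eqref{eq:G1}
\[
\|G_{k_n}*h_n\|_\infty\les\eps_n^{-\frac12}\|F_n\|
=\big(\|u_n\|\,\|F_n\|\big)^{\frac12}.
\]
By \eqref{eq:G2} and \eqref{eq:G3}, the $u_n$ are uniformly bounded and
converge pointwise to a function $\psi$. The sign was arbitrary, so
\[
\psi=-G_\lambda*g=-G_{-\lambda}*g .
\]
As $w\in L^2$, dominated convergence gives $\|w\psi\|=1$. It also gives,
for every $\varphi\in C_c^\infty$,
\begin{equation}\label{eq:weak}
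\big(\psi,(H-\lambda^2)\varphi\big)
=\lim_n\big(u_n,(H-E_n)\varphi\big)=\lim_n(F_n,\varphi)=0 .
\end{equation}

If $\lambda=0$, then $H\psi=0$, and $|\psi|\les\la x\ra^{-1}$ by
\eqref{eq:G2}. So $\psi\in L^{2,-\tau}$ for all $\tau>\frac12$, contrary
to the hypothesis at zero.

If $\lambda>0$, then $\psi\in L^1\cap L^2$ by Lemma~\ref{lem:div}. As
$C_c^\infty$ is a core, \eqref{eq:weak} shows that $\psi$ is an
eigenfunction of $H$. It is therefore orthogonal to every $u_n$. But
$\psi$ is integrable and $u_n\to\psi$ boundedly, so
\[
0=(u_n,\psi)\to\|\psi\|^2 .
\]
This contradicts $\|w\psi\|=1$.
\end{proof}

\section{Large energies}\label{sec:large}

The next estimate needs no spectral assumption. Large magnetic potentials
cause no trouble in it, because the commutator of two first order
operators is again of first order.

\begin{lemma}\label{lem:comm}
For all $E\ge0$ and $u\in H^2$,
\begin{equation}\label{eq:comm}
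\|w\nabla u\|^2+E\|wu\|^2\les\|u\|_{H^1}\|(H-E)u\|+\|wu\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $u\in C_c^\infty$. Let $F=(H-E)u$. For a real
vector field $X$, the operator $D_X=X\cdot\nabla+\frac12\dv X$ is
skew-symmetric, and $H=-\Delta+2iD_A+V$. We choose $X=x/\la x\ra$. Since
$\Re(u,D_Xu)=0$,
\begin{equation}\label{eq:pair}
\Re(F,D_Xu)=\Re(-\Delta u,D_Xu)+\Re(2iD_Au,D_Xu)+\Re(Vu,D_Xu).
\end{equation}
The symmetric matrix $(\partial_jX_l)$ is bounded below by
$\la x\ra^{-3}\ge w^2$, and $\Delta\dv X=-15\la x\ra^{-7}$. Integration
by parts therefore yields
\[
\Re(-\Delta u,D_Xu)
=\int\sum_{j,l}\partial_jX_l\,\partial_ju\,\partial_l\bar u
-\frac14\int(\Delta\dv X)|u|^2\ \ge\ \|w\nabla u\|^2 .
\]
If $A$ is smooth, then $[D_A,D_X]=D_Y$ with
$Y=(A\cdot\nabla)X-(X\cdot\nabla)A$, and so
\[
\Re(2iD_Au,D_Xu)=i\big([D_A,D_X]u,u\big)=-\Im\int(Y\cdot\nabla u)\,\bar u .
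\]
The two outer expressions involve only $A$ and $DA$. By mollification
they are also equal when $A$ is Lipschitz. Now $|Y|+|V|\les w^2$ by
\eqref{eq:ass}, and $|D_Xu|\les|u|+|\nabla u|$. Thus \eqref{eq:pair}
implies
\[
\|w\nabla u\|^2\les\|u\|_{H^1}\|F\|+\|wu\|\big(\|wu\|+\|w\nabla u\|\big).
\]
Absorbing $\|w\nabla u\|$ into the left-hand side, we obtain the bound on
the first term of \eqref{eq:comm}. The bound on the second follows from
it, because
\begin{align*}
E\|wu\|^2&=\big(\nabla u,\nabla(w^2u)\big)+(Lu,w^2u)-(F,w^2u)\\
&\les\|w\nabla u\|^2+\|wu\|^2+\|u\|\,\|F\| .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
By Lemma~\ref{lem:comm} it is enough to show that
\[
\|wu\|^2\les\|u\|_{H^1}\|(H-E)u\|
\]
for $E\ge0$ and $u\in H^2\cap\Ran P_c$. If this were false, there would
be $E_n\ge0$ and $u_n\in H^2\cap\Ran P_c$ with $\|wu_n\|=1$ and
$\|u_n\|_{H^1}\|(H-E_n)u_n\|\to0$. Lemma~\ref{lem:comm} would then bound
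$\|w\nabla u_n\|^2+E_n$, which Proposition~\ref{prop:compact} forbids.
\end{proof}

\end{document}
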